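\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Pow}{\mathcal{P}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Proving a Least-to-Greatest Transformation\\ Sound and Complete via Maximal Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of nested least and greatest fixed-point equations can be turned into a system of greatest fixed-point equations by guarding every recursive call with a parity relation.
Kura and Unno showed that this transformation is sound and complete.
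Their soundness proof rests on game semantics, and their completeness proof on approximants indexed by tuples of ordinals.
In this paper, we prove both theorems in full generality, directly from the definition of the solution.
Each takes one short induction over the equations, and the only outside facts used are the Knaster--Tarski theorem and Zorn's lemma.
The main observation is that a certificate which cannot be extended yields a pre-fixed point, and therefore already covers the least fixed point.
The correctness of the game semantics and the existence of complete progress measures follow as corollaries.
\end{abstract}

\section{Introduction}

Many temporal properties of infinite-state programs can be written as systems of first-order fixed-point equations.
Verifying such a property means finding a lower bound of the solution.
For a greatest fixed point any post-fixed point is a lower bound, and so several solvers begin by replacing least fixed points with greatest ones~\cite{Kobayashi,Unno}.

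Kura and Unno~\cite{KU} proposed a particularly direct transformation of this kind.
Given a system $E$, they allow a recursive call from $x$ to $y$ only when $(x,y)$ belongs to a \emph{parity relation} $R$, that is, a relation whose infinite paths all satisfy the parity condition.
Their main result says that the resulting system $E[R]$ captures $E$ exactly.
Every post-fixed point of $E[R]$ lies below the solution of $E$ (\emph{soundness}), and for a suitable $R$ the whole solution is such a post-fixed point (\emph{completeness}).

They deduce soundness from the correctness of the fixpoint game of Baldan et al.~\cite{Baldan19}.
For completeness, they build a transfinite family of approximants indexed by tuples of ordinals, prove three lemmas about the solution and its approximants, and extract a progress measure.
One can instead combine the game with the memoryless determinacy of infinite parity games~\cite{EJ,Zielonka,LeRoux}, but this moves the work into two other theorems.

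Our argument is easiest to see on a single equation over the integers.
\[ X(x) \quad=_{\mu}\quad x = 0 \lor x = 3 \lor X(x-1) \lor X(x+1) \]
Let $F$ be the operator defined by the right-hand side.
A \emph{certificate} $s$ gives each $x$ in its domain a set $s(x)$ of reasons, drawn from the same domain, such that $x \in F(s(x))$ and there is no infinite chain of reasons.
Completeness asks for one certificate that covers the least fixed point $\mu F$.
We cannot obtain it by pooling the reasons of different certificates.
For instance, pooling
\[ [\,0 \mapsto \emptyset,\ 1 \mapsto \{0\},\ 2 \mapsto \{1\}\,] \qquad\text{and}\qquad [\,3 \mapsto \emptyset,\ 2 \mapsto \{3\},\ 1 \mapsto \{2\}\,] \]
creates a cycle between $1$ and $2$.
We therefore order certificates by \emph{extension}: new points may be added, but reasons already given are never changed.
Take a maximal certificate, with domain $A$.
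Then $F(A) \subseteq A$, because any $x \in F(A) \setminus A$ could be added with $s(x) = A$.
Hence $\mu F \subseteq A$ by the Knaster--Tarski theorem.

When least and greatest fixed points alternate, points can no longer be added one at a time.
In this paper, we show that the argument survives with one change: the block of points to be added is supplied by the induction hypothesis for the inner equations.
The paper makes the following contributions.
\begin{itemize}
  \item We give a self-contained proof of the soundness and completeness theorems of~\cite[Section~3.2]{KU}, for arbitrary domains and arbitrary alternation.
  It uses no games, dual systems, ordinals, approximants, or lexicographic orders.
  \item We show that the two tools of the original proof, game semantics and complete progress measures, can be recovered from the result in a few lines each.
\end{itemize}

\paragraph{Outline.}
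Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:main} contains the entire proof.
Section~\ref{sec:corollaries} derives the two corollaries.
Section~\ref{sec:related} compares the proof with earlier ones and identifies the ideas it borrows, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{First-Order Fixed-Point Equation Systems}

Fix a many-sorted first-order structure.

\begin{definition}[\cite{Unno,KU}]
  A \emph{$\mu$CLP} $E$ is a list of equations
  \[ X_1(x_1) =_{\eta_1} \phi_1; \qquad \dots; \qquad X_n(x_n) =_{\eta_n} \phi_n \]
  where $\eta_i \in \{\mu,\nu\}$, $x_i$ is a tuple of term variables, and $\phi_i$ is a first-order formula.
  The free term variables of $\phi_i$ are among $x_i$.
  Its predicate variables are among $X_1,\dots,X_n$ and occur only positively.
\end{definition}

Let $\D_i$ be the set of values of $x_i$, and let $\D \coloneqq \bigsqcup_{i=1}^n \D_i$.
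We put $\D_{\le j} \coloneqq \bigsqcup_{i \le j} \D_i$ and define $\D_{<j}$, $\D_{\ge j}$, and $\D_{>j}$ likewise.
An assignment to $X_1,\dots,X_n$ is the same thing as a subset $A \subseteq \D$, so the right-hand sides define one monotone operator $F : \Pow(\D) \to \Pow(\D)$.
\[ F(A) \quad\coloneqq\quad \bigsqcup_{i=1}^n \{\, v \in \D_i \mid \llbracket \phi_i \rrbracket(A \cap \D_1, \dots, A \cap \D_n)(v) \text{ is true} \,\} \]
Monotonicity is the only property of $F$ that we use.

\subsection{Solutions of Equation Systems}

We rely on two standard facts.
The first is Zorn's lemma: a nonempty partially ordered set in which every chain has an upper bound has a maximal element.
The second is the following.

\begin{theorem}[Knaster--Tarski~\cite{Tarski}]\label{thm:kt}
  A monotone map $g$ on a powerset has a least fixed point $\mu g$ and a greatest fixed point $\nu g$.
  If $g(Z) \subseteq Z$, then $\mu g \subseteq Z$.
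  If $Z \subseteq g(Z)$, then $Z \subseteq \nu g$.
  \qed
\end{theorem}

The equations are solved starting from the last one.
Below, $F_j(U)$ is the value of the right-hand sides when $X_1,\dots,X_j$ are given by $U$ and the remaining equations have been solved.

\begin{definition}[solution]\label{def:solution}
  We define monotone maps $F_j : \Pow(\D_{\le j}) \to \Pow(\D)$ for $j = n, \dots, 0$.
  Let $F_n \coloneqq F$.
  Given $j \ge 1$ and $U \subseteq \D_{<j}$, and with $Z$ ranging over subsets of $\D_j$, let
  \begin{equation}\label{eq:step}
    G(Z) \coloneqq F_j(U \cup Z), \qquad
    g(Z) \coloneqq G(Z) \cap \D_j, \qquad
    Z^* \coloneqq \eta_j g, \qquad
    F_{j-1}(U) \coloneqq G(Z^*).
  \end{equation}
  The \emph{solution} of $E$ is $X^* \coloneqq F_0(\emptyset)$.
\end{definition}

The map $F_{j-1}$ is indeed monotone, since enlarging $U$ enlarges $G$ and $g$ pointwise, and hence enlarges $Z^*$ by Theorem~\ref{thm:kt}.
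Definition~\ref{def:solution} is the definition in~\cite[Section~2.2]{KU} with the $n$ components collected into one set.
In the notation used there, $F_j(U) \cap \D_i$ is $\llbracket \phi_i \rrbracket^{(j)}(U \cap \D_1, \dots, U \cap \D_j)$.

\subsection{Parity Relations and the Transformation}

An infinite sequence over $\D$ satisfies the \emph{parity condition} if $\eta_i = \nu$ for the least $i$ such that the sequence visits $\D_i$ infinitely often.
Adding or removing a finite prefix does not affect this condition.

\begin{definition}[\cite{KU}]
  A relation $R \subseteq \D \times \D$ is a \emph{parity relation} if every infinite sequence $x_0 \mathrel{R} x_1 \mathrel{R} \cdots$ satisfies the parity condition.
  The $\mu$CLP $E[R]$ is obtained from $E$ by changing every $\eta_i$ to $\nu$ and every atom $X_k(t)$ in $\phi_i$ to $X_k(t) \land R(x_i,t)$, renaming bound variables to avoid capture.
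  An assignment is a \emph{post-fixed point} of $E[R]$ if it makes each left-hand side imply the corresponding right-hand side.
\end{definition}

Write $R(x) \coloneqq \{\, y \mid x \mathrel{R} y \,\}$.
At a point $x$, the guards cut an assignment $A$ down to $A \cap R(x)$.
Thus $A \subseteq \D$ is a post-fixed point of $E[R]$ if and only if
\begin{equation}\label{eq:post}
  x \in F(A \cap R(x)) \qquad \text{for every } x \in A.
\end{equation}

\section{Certifying Lower Bounds for $\mu$CLPs}\label{sec:main}

\subsection{Certificates}

To follow the recursion in Definition~\ref{def:solution}, we need a version of~\eqref{eq:post} in which the first $j$ predicates are taken as given.

\begin{definition}\label{def:certificate}
  Let $0 \le j \le n$ and $U \subseteq \D_{\le j}$.
  A \emph{$(j,U)$-certificate} is a partial function $s : \D \rightharpoonup \Pow(\D_{>j})$ such that
  \begin{itemize}
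    \item[(a)] $s(x) \subseteq \dom s$ for every $x \in \dom s$,
    \item[(b)] $x \in F(U \cup s(x))$ for every $x \in \dom s$, and
    \item[(c)] every infinite $s$-path satisfies the parity condition.
  \end{itemize}
  Here, an \emph{$s$-path} is a finite or infinite sequence $x_0 x_1 \cdots$ in $\dom s$ with $x_{m+1} \in s(x_m)$ at every step.
\end{definition}

We will show that $F_j(U)$ is the largest domain of a $(j,U)$-certificate.
This is immediate for $j = n$: since $\D_{>n} = \emptyset$, the $(n,U)$-certificates are exactly the maps $x \mapsto \emptyset$ defined on subsets of $F(U)$.
This observation is the base case of both lemmas below.

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
  Every $(j,U)$-certificate $s$ satisfies $\dom s \subseteq F_j(U)$.
\end{lemma}
\begin{proof}
  We use downward induction on $j$.
  Assume the claim for $j$, let $s$ be a $(j-1,U)$-certificate, and let $G$, $g$, and $Z^*$ be as in~\eqref{eq:step}.

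  For $x \in \dom s$, let $N(x)$ be the set of points of $\D_j$ reachable from $x$ by an $s$-path of at least one step.
  Consider the map $y \mapsto s(y) \setminus \D_j$, defined on $x$ and on all points reachable from $x$.
  It is a $(j, U \cup N(x))$-certificate, because the elements removed from $s(y)$ lie in $N(x)$.
  The induction hypothesis gives
  \begin{equation}\label{eq:reach}
    x \in G(N(x)) \qquad \text{for every } x \in \dom s.
  \end{equation}
  Let $Z \coloneqq \D_j \cap \dom s$.
  Since $N(x) \subseteq Z$, we have $\dom s \subseteq G(Z)$, and so it suffices to show $Z \subseteq Z^*$.
  \begin{itemize}
    \item Case $\eta_j = \nu$.
    We have $Z \subseteq G(Z) \cap \D_j = g(Z)$, and Theorem~\ref{thm:kt} applies.
    \item Case $\eta_j = \mu$.
    Suppose $x \in Z \setminus Z^*$.
    Then $N(x) \not\subseteq Z^*$, since otherwise~\eqref{eq:reach} gives $x \in g(Z^*) = Z^*$.
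    So an $s$-path of at least one step leads from $x$ back into $Z \setminus Z^*$.
    Repeating this gives an infinite $s$-path in $\D_{\ge j}$ that visits $\D_j$ infinitely often, contradicting~(c). \qedhere
  \end{itemize}
\end{proof}

\begin{theorem}[soundness]\label{thm:sound}
  Let $R$ be a parity relation and $A$ a post-fixed point of $E[R]$.
  Then $A \subseteq X^*$.
\end{theorem}
\begin{proof}
  By~\eqref{eq:post}, the map $x \mapsto A \cap R(x)$ with domain $A$ is a $(0,\emptyset)$-certificate.
  Apply Lemma~\ref{lem:sound}.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
  For every $j$ and $U \subseteq \D_{\le j}$, there is a $(j,U)$-certificate with domain $F_j(U)$.
\end{lemma}
\begin{proof}
  We again use downward induction on $j$.
  Assume the claim for $j$, let $U \subseteq \D_{<j}$, and let $G$, $g$, and $Z^*$ be as in~\eqref{eq:step}.
  We need a $(j-1,U)$-certificate with domain $G(Z^*)$.
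  \begin{itemize}
    \item Case $\eta_j = \nu$.
    Take a $(j, U \cup Z^*)$-certificate $t$ with domain $G(Z^*)$, and put $s(x) \coloneqq Z^* \cup t(x)$ on the same domain.
    Condition~(a) holds because $Z^* \subseteq G(Z^*)$, and (b) is the same condition as for $t$.
    An infinite $s$-path stays in $\D_{\ge j}$ after its first point, and it either visits $\D_j$ infinitely often or has a $t$-path as a suffix.
    Either way it satisfies the parity condition.

    \item Case $\eta_j = \mu$.
    Order the $(j-1,U)$-certificates by extension of partial functions.
    By~(a), a certificate $s$ has the following property.
    \begin{equation}\label{eq:closed}
      \text{If $s'$ extends $s$, then every $s'$-path starting in $\dom s$ is an $s$-path.}
    \end{equation}
    Hence every path of the union of a chain of certificates is a path of a single member, and the union is a certificate.
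    The empty function is also a certificate.
    By Zorn's lemma, there is a maximal certificate $s$.

    Let $Z \coloneqq \D_j \cap \dom s$, and take a $(j, U \cup Z)$-certificate $t$ with domain $G(Z)$.
    Extend $s$ to $s'$ by
    \[ s'(x) \coloneqq Z \cup t(x) \qquad \text{for } x \in G(Z) \setminus \dom s. \]
    Condition~(a) holds because $Z \subseteq \dom s$ and $t(x) \subseteq G(Z)$, and (b) is inherited from $s$ and $t$.
    An infinite $s'$-path that meets $\dom s$ has an $s$-path as a suffix by~\eqref{eq:closed}.
    One that avoids $\dom s$ also avoids $Z$, so it is a $t$-path.
    Thus $s'$ is a certificate, and maximality gives $G(Z) \subseteq \dom s$.

    Intersecting with $\D_j$ yields $g(Z) \subseteq Z$, so $Z^* \subseteq Z$ by Theorem~\ref{thm:kt}.
    Therefore $G(Z^*) \subseteq G(Z) \subseteq \dom s$.
    The reverse inclusion is Lemma~\ref{lem:sound}. \qedhere
  \end{itemize}
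\end{proof}

\begin{theorem}[completeness]\label{thm:complete}
  The solution $X^*$ is a post-fixed point of $E[R]$ for some parity relation $R$.
\end{theorem}
\begin{proof}
  Take a $(0,\emptyset)$-certificate $s$ with domain $X^*$, and let $R \coloneqq \{\, (x,y) \mid x \in X^*,\ y \in s(x) \,\}$.
  This is a parity relation by~(c).
  For $x \in X^*$ we have $X^* \cap R(x) = s(x)$ by~(a), so~\eqref{eq:post} holds by~(b).
\end{proof}

\begin{example}
  The following $\mu$CLP over the natural numbers shows why the extension step adds a whole block of points.
  \[ X_1(x) =_{\mu} X_2(x,0); \qquad X_2(x,y) =_{\nu} X_2(x,y+1) \land (y \ge x \lor X_1(y)) \]
  No $(0,\emptyset)$-certificate has a finite nonempty domain, because $X_1(x)$ needs $X_2(x,0)$ as a reason and $X_2(x,y)$ needs $X_2(x,y+1)$.
  For $j = 1$, we have
  \[ G(Z) = \{\, x \in \D_1 \mid [0,x) \subseteq Z \,\} \sqcup \{\, (x,y) \in \D_2 \mid [y,x) \subseteq Z \,\}. \]
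  Applied to the empty certificate, the extension step adds $0 \in \D_1$ together with all pairs $(x,y)$ with $y \ge x$.
  For a maximal certificate, $[0,x) \subseteq Z$ implies $x \in Z$, so $Z = \D_1$ and the domain is all of $\D$.
\end{example}

\begin{remark}
  Zorn's lemma makes the certificate non-canonical, whereas the progress measure of~\cite{KU} is canonical.
  However, the proof uses maximality only to obtain $s' = s$.
  A reader who prefers a construction without choice can iterate $s \mapsto s'$ transfinitely from the empty certificate, taking unions at limits and using the recursively constructed $t$ at each step.
\end{remark}

\section{Game Interpretation and Progress Measures}\label{sec:corollaries}

The proof of the main result is now finished.
This section recovers the additional information that the proof in~\cite{KU} provides.
Both derivations are standard.

\subsection{Game Semantics}

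In the \emph{fixpoint game}~\cite{Baldan19,Baldan20}, Verifier moves from a point $x \in \D$ to a set $B \subseteq \D$ with $x \in F(B)$, and Falsifier answers with a point of $B$.
A player who cannot move loses.
Verifier wins an infinite play if its sequence of points satisfies the parity condition, and Falsifier wins it otherwise.

\begin{corollary}
  Verifier has a single memoryless strategy that wins from every point of $X^*$.
  Falsifier wins from every point of $\D \setminus X^*$.
\end{corollary}
\begin{proof}
  Verifier plays $x \mapsto s(x)$ for a $(0,\emptyset)$-certificate $s$ with domain $X^*$.

  For Falsifier, consider the operator $\overline{F}(B) \coloneqq \D \setminus F(\D \setminus B)$, with $\mu$ and $\nu$ exchanged.
  Complementation exchanges least and greatest fixed points, so downward induction in~\eqref{eq:step} gives $\overline{F}_j(U) = \D \setminus F_j(\D_{\le j} \setminus U)$.
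  By Lemma~\ref{lem:complete}, this dual system has a $(0,\emptyset)$-certificate $t$ with domain $\D \setminus X^*$.
  If Verifier moves from $x \in \dom t$ to $B$, then $B$ meets $t(x)$, because $x \in F(B)$ and $x \notin F(\D \setminus t(x))$.
  Falsifier answers with a point of $B \cap t(x)$.
  The points of an infinite play then form a $t$-path, which violates the parity condition of $E$.
\end{proof}

\subsection{Progress Measures}

Let $r = (r_1,\dots,r_n)$ be a tuple of ordinal-valued functions on $\D$.
For $x \in \D_i$, let $x \mathrel{R_r} y$ mean that $(r_1(x),\dots,r_i(x)) \ge (r_1(y),\dots,r_i(y))$ lexicographically, with strict inequality if $\eta_i = \mu$.
This is a parity relation.
Indeed, if $k$ is the least index visited infinitely often on a path, then $(r_1,\dots,r_k)$ is eventually non-increasing along it, and $\eta_k = \mu$ would force infinitely many strict decreases.
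The templates of~\cite{KU} are based on relations of this form.

\begin{corollary}
  The relation in Theorem~\ref{thm:complete} can be taken to be of the form $R_r$.
\end{corollary}
\begin{proof}
  Condition~\eqref{eq:post} is preserved when $R$ grows, so it suffices to show that every parity relation $R$ is contained in some $R_r$.
  We use the usual ranking construction (cf.~\cite{Jurdzinski,GW}).
  If $\eta_k = \nu$, let $r_k \coloneqq 0$.
  If $\eta_k = \mu$, write $x \succ_k z$ when there is a path $x = x_0 \mathrel{R} \cdots \mathrel{R} x_m \mathrel{R} z$ with $m \ge 0$, $x_0,\dots,x_m \in \D_{\ge k}$, and $x_m \in \D_k$.
  An infinite $\succ_k$-chain would give an $R$-path violating the parity condition, so we can define $r_k(x) \coloneqq \sup\{\, r_k(z) + 1 \mid x \succ_k z \,\}$.

  Let $x \mathrel{R} y$ with $x \in \D_i$, and let $k \le i$ with $\eta_k = \mu$.
  Then $y \succ_k z$ implies $x \succ_k z$, so $r_k(x) \ge r_k(y)$.
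  If $k = i$, then $x \succ_k y$ and the inequality is strict.
  Hence $x \mathrel{R_r} y$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Certificates for fixed points.}
Theorems~\ref{thm:sound} and~\ref{thm:complete} are due to Kura and Unno~\cite{KU}, and the notion of certificate is older.
Our $(0,\emptyset)$-certificates are the \emph{proof graphs} of Cranen, Luttik, and Willemse~\cite{CLW13,CLW15}, who showed that an instance of a predicate is true exactly when it occurs in some proof graph; see~\cite{BW} for a recent account.
Theorem~\ref{thm:complete} is the uniform version of that statement, with one graph for the whole solution.
For a single fixed point, certificates correspond to the support orderings of Cleaveland and Keiren~\cite{CK}.
Arnold's selection property~\cite{Arnold} is a closely related game-free statement for the Boolean $\mu$-calculus.
As we recall them, the constructions in~\cite{Arnold,CLW13} go through transfinite approximations of least fixed points; we have not rechecked those proofs in detail.

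\paragraph{Proofs based on approximants.}
Ranking each point by the first approximant that contains it goes back to Streett and Emerson~\cite{SE}, and is the method of~\cite{Baldan19} and~\cite[Appendix~A]{KU}.
With this method, one has to define the nested approximants, relate them to the solution, and verify that the ranks decrease correctly.
The maximality argument of Lemma~\ref{lem:complete} replaces all three steps, and this is the main simplification we offer.
Our soundness argument is closer to existing ones.
Treating the outer variable as a parameter is the usual inductive step in proofs of the correctness of evaluation games (see, e.g.,~\cite{Venema}), and Kura and Unno themselves outline a game-free route to soundness in a remark.

\paragraph{Proofs based on memoryless determinacy.}
Infinite parity games are memorylessly determined~\cite{EJ}, and short proofs were given by Zielonka~\cite{Zielonka} and Le Roux~\cite{LeRoux}.
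From this literature we borrow the idea of enlarging a strategy while leaving it unchanged where it already wins, and the folklore idea of starting from a maximal memoryless strategy.
The difference lies in how maximality is used.
Le Roux's shorter proof, for example, merges strategies along a well-ordering and removes the winning regions of both players.
It then splits vertices to show that any remaining subgame would contain a winning position for one of the players.
To reach Theorem~\ref{thm:complete} from there, one must still prove that the winning region is the solution of $E$.
In Lemma~\ref{lem:complete}, maximality gives the inclusion $g(Z) \subseteq Z$, which compares the certificate with the solution directly.
No opponent, subgame, or separate correctness theorem is needed.

\section{Conclusions and Future Work}\label{sec:conclusion}

We have proved that the parity-relation transformation is sound and complete by following the recursive definition of the solution.
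At a greatest fixed point, the certificate for the inner equations is reused, with its assumptions turned into reasons.
At a least fixed point, the same operation extends any given certificate, so a maximal certificate yields a pre-fixed point.
Since the argument needs no theory of games or ordinals, formalizing it in a proof assistant would be a natural first step towards a verified checker for the output of $\mu$CLP solvers.

\end{document}
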